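\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}

\newcommand{\bepr}{\noindent{\em Proof.} }
\newcommand{\enpr}{\hfill \rule{.5em}{.5em}\medskip}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cK}{{\cal K}}
\DeclareMathOperator{\dv}{div}

\newtheorem{defin}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{Scalar multi-D viscous shock waves move by curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Inviscid scalar conservation laws admit many non-planar shocks between two constant states, and Serre proved that this family is asymptotically stable. We determine what viscosity does to the uniformly non-characteristic ones. The front moves by an explicit anisotropic mean curvature flow, and this law is accurate to a bounded number of shock widths, for all times. We deduce that every viscous shock wave with such a front is planar, and that curved layers relax to the planar profile at the rate $t^{-1/2}$. The flux, the dimension, the strength of the shock and the size of the perturbation are arbitrary.
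\end{abstract}

\paragraph{Notations.} We split $x=(r,y)\in\R\times\R^n$, where $n=d-1$. The last $n$ components of $Z\in\R^d$ form the vector $[Z]_y$. To a slope $p\in\R^n$ we attach the normal $\xi_p=(1,-p)$. The $L^q$-norm in space is $\|\cdot\|_q$. A solution is {\em entire} if it is defined for all $(t,x)\in\R\times\R^d$.

\section{Introduction}

We study the viscous scalar conservation law
\begin{equation}\label{eq:v}
\partial_tu+\dv f(u)=\epsilon\dv(B(u)\nabla u),\qquad t>0,\ x\in\R^d,\ d\ge2,
\end{equation}
with a bounded initial datum $a$. Both $f$ and $B$ are smooth on $\R$, and the matrices $B(s)$ are symmetric positive definite. No convexity or non-degeneracy is required of $f$. Linear changes of coordinates preserve the form of (\ref{eq:v}).

Two states $u_+<u_-$ are fixed throughout. We work in the frame that moves with their Rankine--Hugoniot velocity, so that $f(u_+)=f(u_-)$, and we set
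$$G(s)=f(u_\pm)-f(s),\qquad g_p(s)=\xi_p\cdot G(s),\qquad b_p(s)=\xi_p\cdot B(s)\xi_p.$$
For a function $\psi$ on $\R^n$, let $U[\psi]$ equal $u_-$ where $r<\psi(y)$, and $u_+$ elsewhere.

When $\epsilon=0$ and $\psi$ is Lipschitz, $U[\psi]$ is a steady entropy solution if and only if $g_{\nabla\psi(y)}\ge0$ on $[u_+,u_-]$ for almost every $y$. Serre \cite{Se} showed that, for a non-degenerate flux and in suitable linear coordinates, these are all the shocks between $u_-$ and $u_+$. The slopes for which the Oleinik and Lax inequalities are strict form the open convex set
$$\cP=\{p\in\R^n\,;\ g_p>0\hbox{ on }(u_+,u_-),\quad g_p'(u_+)>0>g_p'(u_-)\}.$$
We assume that $\cP$ is not empty.

\begin{defin}
Let $P$ be a compact convex subset of $\cP$. A {\em $P$-front} is a Lipschitz function $\psi:\R^n\to\R$ such that $\nabla\psi\in P$ almost everywhere.
\end{defin}

The corresponding shocks are the uniformly non-characteristic ones of \cite{Se}. They include wedges and cones. Serre proved that if such a shock is perturbed by an integrable function, the entropy solution tends in the $L^1$-distance to a shock $U[\hat\psi_0]$. His result holds for the multi-D Burgers flux $(u^2,\ldots,u^{d+1})$, and for non-degenerate fluxes when the datum takes values in $[u_+,u_-]$. Entropy solutions are meant to describe (\ref{eq:v}) for small $\epsilon$, so one is led to ask:
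\begin{quote}
{\em Do the non-planar shocks admit viscous profiles? If they do not, what becomes of them as $t\to+\infty$, when $\epsilon>0$?}
\end{quote}

For $d=1$, viscous shocks are stable under arbitrary integrable perturbations (Freist\"uhler \& Serre \cite{FS}). For $d\ge2$, the large-time results that we know of all concern planar shocks. Goodman \cite{Go}, Goodman \& Miller \cite{GM} and Hoff \& Zumbrun \cite{HZ} treat small localized perturbations, and find that the displacement of the front obeys asymptotically a linear convection-diffusion equation. Kenig \& Merle \cite{KM} prove stability and a Liouville theorem in cylinders. The relative entropy method \cite{KVW} reaches large perturbations for convex fluxes and periodic transverse variables (Kang \& Oh \cite{KO}). Smooth curved shocks have been obtained as viscous limits, even for systems \cite{GMWZ}, but on bounded time intervals, where the effect described below is not seen at leading order.

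\bigskip

Our answer involves the vector field
\begin{equation}\label{eq:Q}
Q(p)=\frac1{u_--u_+}\int_{u_+}^{u_-}\left[\frac{b_p(s)}{g_p(s)}\,G(s)-B(s)\xi_p\right]_yds,\qquad p\in\cP,
\end{equation}
and the equation
\begin{equation}\label{eq:flow}
\partial_t\psi=\dv Q(\nabla\psi),\qquad\psi(0,\cdot)=\psi_0.
\end{equation}
We show in Section \ref{s:pf} that (\ref{eq:flow}) is parabolic, and globally well-posed among $P$-fronts. It is a curvature flow. Indeed, if $\nu$ is the unit normal to the graph $\Gamma$ of $\psi$, pointing to the side of $u_+$, then the normal velocity of $\Gamma$ equals
\begin{equation}\label{eq:geo}
-{\rm Tr}\,({\mathbb M}(\nu)\nabla_\Gamma\nu),\qquad{\mathbb M}(\nu)=\frac1{u_--u_+}\int_{u_+}^{u_-}\Pi_sB(s)\Pi_s^T\,ds,
\end{equation}
where $\Pi_s$ projects onto the tangent plane along $G(s)$. For $B=I_d$, this is the motion by mean curvature, plus an anisotropic term due to the flux. For instance, if $f=(u^2,u^3)$, $u_\pm=\mp1$ and $B=I_2$, then $G(s)=(1-s^2)(1,s)$ in the moving frame, and
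$$\cP=(-1,1),\qquad Q(p)=\frac{(1+p^2)\,{\rm artanh}\,p-p}{p^2}\,.$$

Here is our main result.

\begin{thm}\label{th:law}
Let $P\subset\cP$ be compact and convex, and let $M,\mu_0>0$. There exist $C,\mu>0$, depending only upon $f,B,u_\pm,P,M,\mu_0$, with the following property. Let $\epsilon>0$, let $\psi_0$ be a $P$-front and let $\psi$ solve (\ref{eq:flow}). Suppose that
\begin{equation}\label{eq:data}
u_+\le a\le u_-,\qquad|a-U[\psi_0]|\le Me^{-\mu_0|r-\psi_0(y)|/\epsilon},
\end{equation}
for instance $a=U[\psi_0]$. Then the solution of (\ref{eq:v}) satisfies
\begin{equation}\label{eq:main}
\big|u(t,x)-U[\psi(\epsilon t)](x)\big|\le Ce^{-\mu|r-\psi(\epsilon t,y)|/\epsilon},\qquad\forall\,t>0,\ x\in\R^d.
\end{equation}
\end{thm}

The front is thus located up to $O(\epsilon)$, which is the thickness of the layer. The estimate is uniform in time, although the displacement of the front is in general unbounded, and although $\psi_0$ is merely Lipschitz. A conical shock, for example, turns into a self-similar expanding front, at a distance exactly of order $\sqrt{\epsilon t}$ from the inviscid one.

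Because of this uniformity, the initial time may be sent to $-\infty$. This yields a classification, in which we assume neither monotonicity, nor a rate of decay, nor anything about the motion of the front. For $p\in\cP$, let $\Phi(\rho;p)$ be the planar profile, defined by
\begin{equation}\label{eq:Phi}
b_p(\Phi)\Phi'+g_p(\Phi)=0,\qquad\Phi(\pm\infty)=u_\pm,\qquad\int_\R(\Phi-H)\,d\rho=0,
\end{equation}
where $H(\rho)=u_\pm$ for $\pm\rho>0$.

\begin{thm}\label{th:rig}
Let $u$ be a bounded entire solution of (\ref{eq:v}), with $\epsilon=1$. Suppose that there are $P$-fronts $(\zeta_t)_{t\in\R}$ such that $u(t,x)\to u_\pm$ as $r-\zeta_t(y)\to\pm\infty$, uniformly in $(t,y)$. Then $u=\Phi(r-p\cdot y-r_0;p)$ for some $p\in P$ and $r_0\in\R$.
\end{thm}

In particular, a uniformly non-characteristic front carries no steady or travelling viscous wave, unless it stays at a bounded distance from a hyperplane, and then the wave is planar. What is stable instead is the moving layer.

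\begin{thm}\label{th:stab}
Let $\epsilon=1$, and let $a,u,\psi$ be as in Theorem \ref{th:law}. Define $\zeta(t,y)$ by $\int_\R(u-U[\zeta(t)])\,dr=0$.
\begin{enumerate}
\item The difference $\zeta-\psi$ is bounded. There is a constant $C$ such that, for $t\ge1$,
$$|\nabla\zeta-\nabla\psi|\le\frac C{\sqrt t}\,,\qquad\big|u-\Phi(r-\zeta;\nabla\psi)\big|\le\frac C{\sqrt t}\,e^{-\mu|r-\zeta|}.$$
\item Let $\phi\in(L^1\cap L^\infty)(\R^d)$, and let $v$ be the solution with datum $a+\phi$. Then $\|v(t)-u(t)\|_\infty\to0$ as $t\to+\infty$.
\end{enumerate}
\end{thm}

The datum $a+\phi$ need not take values in $[u_+,u_-]$. The exponent $1/2$ in the first estimate is optimal. Indeed, when $B=I_d$ and $f$ is parallel to the $r$-axis, $\zeta-\psi$ solves the heat equation, and its initial value may be a step function.

Our last statement joins the inviscid relaxation of \cite{Se} to the slow motion by curvature. It describes the inviscid limit uniformly on the whole time axis.

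\begin{thm}\label{th:two}
Let $\psi_0$ be a $P$-front and $\phi\in(L^1\cap L^\infty)(\R^d)$. Let $u^\epsilon$ be the solution of (\ref{eq:v}), and $u^0$ the entropy solution for $\epsilon=0$, both with datum $U[\psi_0]+\phi$. Suppose that $\|u^0(t)-U[\hat\psi_0]\|_1\to0$ for some shock with Lipschitz front $\hat\psi_0$, as happens in the cases of \cite{Se} recalled above.

Then the solutions of (\ref{eq:flow}) issued from $(1-\theta)\hat\psi_0+\theta\psi_0$ converge uniformly, as $\theta\to0^+$, to a function $\hat\psi$. For every compact set $K$,
$$\lim_{\epsilon\to0}\ \sup_{t\ge0}\ \big\|u^\epsilon(t)-u^0(t)-U[\hat\psi(\epsilon t)]+U[\hat\psi_0]\big\|_{L^1(K)}=0.$$
\end{thm}

Several of our tools come from reaction-diffusion equations, where the derivation of curvature flows is classical \cite{dMS,ESS}. See also \cite{MN} for the large-time behaviour of bounded deformations of a planar front. The barriers have the form introduced by Fife \& McLeod \cite{FM}. The notion of front in Theorem \ref{th:rig}, and the sliding argument that ends its proof, are adapted from Berestycki \& Hamel \cite{BH}. The rate in Theorem \ref{th:stab} comes from a compactness and iteration argument in the spirit of \cite{AL}.

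The mechanism is however a different one. There is no reaction term here, and every constant is an equilibrium. A planar layer carries a tangential flux of mass, which depends on its slope, and the front moves because this flux is not balanced. Conservation is also what makes (\ref{eq:main}) uniform in time. For $\epsilon=1$, the first correction to (\ref{eq:flow}) has size $1/t$, and could displace the front by $\log t$. But it is a divergence, and Nash's H\"older estimate shows that its total effect is bounded (Proposition \ref{p:cor}).

\paragraph{Plan of the paper.} Section \ref{s:pf} deals with the planar profiles and with the flow (\ref{eq:flow}). The four theorems are proved, in order, in Sections \ref{s:law} to \ref{s:two}. Appendix \ref{ap} recalls the classical parabolic theory that we use, and contains Proposition \ref{p:cor}.

\paragraph{Remark.} Apart from the limit fronts of Theorem \ref{th:two}, we say nothing about characteristic shocks. The example above shows that $Q$ may blow up at the boundary of $\cP$.

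\section{Profiles and fronts}\label{s:pf}

An affine change of the unknown, which leaves $Q$ unchanged, reduces us to
$$u_+=0,\qquad u_-=1.$$
Until Section \ref{s:two} we also take $\epsilon=1$. This is harmless in Theorem \ref{th:law}. The function $u(\epsilon t,\epsilon x)$ solves (\ref{eq:v}) with viscosity $1$, and $\epsilon^{-1}\psi(\epsilon^2t,\epsilon y)$ is again a solution of (\ref{eq:flow}) made of $P$-fronts. The equation now reads
$$\partial_tu=\dv(B(u)\nabla u+G(u)).$$

\subsection{Planar profiles}

We fix a compact convex neighbourhood $P_1\subset\cP$ of $P$, and a number $\mu\in(0,\mu_0]$ such that
$$4\mu\le|g_p'(u_\pm)|/b_p(u_\pm),\qquad\forall\,p\in P_1.$$
The quotients on the right are the exponential rates at the two hyperbolic rest points of (\ref{eq:Phi}). Hence $\Phi$ is smooth in $(\rho,p)$, with $\Phi'<0$. For every derivative $\partial$ of positive order in $(\rho,p)$,
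\begin{equation}\label{eq:dec}
|\Phi-H|+|\partial\Phi|\le C_\partial\,e^{-3\mu|\rho|},\qquad p\in P_1.
\end{equation}
Let $J_0(\rho;p)=B(\Phi)\xi_p\Phi'+G(\Phi)$. The profile equation and the substitution $s=\Phi(\rho)$ give
\begin{equation}\label{eq:J0}
\xi_p\cdot J_0=0,\qquad\int_\R[J_0]_y\,d\rho=Q(p).
\end{equation}

The linearized operator in the normal direction is
$$\cL_pv=(b_p(\Phi)v)''+(g_p'(\Phi)v)',$$
and $\cL_p\Phi'=0$. We shall use the weight $w(\rho)=1/\cosh(\mu\rho)$. As $\rho\to\pm\infty$, the ratio $\cL_pw/w$ tends to $\mu^2b_p(u_\pm)-\mu|g_p'(u_\pm)|<0$, uniformly in $p\in P_1$. Since $\Phi'$ does not vanish, there are constants $c_0,C_0>0$ such that
\begin{equation}\label{eq:Lw}
\cL_pw\le-c_0w+C_0|\Phi'|,\qquad\rho\in\R,\ p\in P_1.
\end{equation}

\subsection{The curvature flow}

The zeros of $g_p$ at $s=0,1$ are simple, so that $G/g_p$ is smooth on $[0,1]\times\cP$ and $Q$ is smooth. Let $q\in\R^n$ and $\hat q=(0,q)$. Differentiating $q\cdot Q$ in the direction $q$, with $\xi_{p+q}=\xi_p-\hat q$, we find a perfect square:
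\begin{equation}\label{eq:ell}
q\cdot DQ(p)q=\int_0^1Z(s)\cdot B(s)Z(s)\,ds,\qquad Z(s)=\hat q-\frac{\hat q\cdot G(s)}{g_p(s)}\,\xi_p.
\end{equation}
If $q\ne0$, the vectors $\hat q$ and $\xi_p$ are independent, and $Z(s)\neq0$. Thus $DQ$ is uniformly positive on compact subsets of $\cP$. Since $Z(s)=\Pi_s^T\hat q$ and $\Pi_s^T\nu=0$, the identity (\ref{eq:ell}) also gives (\ref{eq:geo}).

\begin{prop}\label{p:flow}
For every $P$-front $\psi_0$, the problem (\ref{eq:flow}) has a unique solution that is continuous for $t\ge0$, smooth for $t>0$, and a $P$-front at each time. With constants independent of $\psi_0$,
\begin{equation}\label{eq:est}
|\partial_t^j\partial_y^\alpha\psi|\le C_{j,\alpha}\,t^{(1-2j-|\alpha|)/2},\qquad2j+|\alpha|\ge1.
\end{equation}
Two solutions satisfy $\|\psi(t)-\tilde\psi(t)\|_\infty\le\|\psi_0-\tilde\psi_0\|_\infty$.
\end{prop}

\bepr
Each directional derivative $h=e\cdot\nabla\psi$ is a bounded solution of $\partial_th=\dv(DQ(\nabla\psi)\nabla h)$. Nash's theorem bounds a local H\"older norm of $\nabla\psi$ near $t=1$. Schauder's estimates then bound all higher derivatives at $t=1$, and (\ref{eq:est}) follows by scaling. In particular $\|\psi(t)-\psi_0\|_\infty\le C\sqrt t$.

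The difference $\theta=\tilde\psi-\psi$ of two solutions satisfies
\begin{equation}\label{eq:theta}
\partial_t\theta=\dv(\bar A\nabla\theta),\qquad\bar A=\int_0^1DQ(\nabla\psi+\lambda\nabla\theta)\,d\lambda.
\end{equation}
The maximum principle gives the contraction, and uniqueness.

For existence, we mollify $\psi_0$. This gives a $P$-front whose derivatives of positive order are bounded, hence a smooth local solution. The maximum principle for $e\cdot\nabla\psi$ keeps the gradient in the convex set $P$. The solution is global because of (\ref{eq:est}), which also allows us to remove the mollification.
\enpr

Let us record two consequences. If $\psi_0$ is positively homogeneous of degree one and not linear, uniqueness gives $\psi=\sqrt t\,\Psi(y/\sqrt t)$ with $\Psi$ smooth. Therefore $\|\psi(t)-\psi_0\|_\infty=c\sqrt t$ with $c>0$. For general data, $\psi-\psi_0$ is bounded for all times if and only if $\psi_0$ is at a bounded distance from an affine function. One implication is the contraction property, and the other follows from $\|\nabla^2\psi(t)\|_\infty\to0$.

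\section{Proof of Theorem \protect\ref{th:law}}\label{s:law}

\subsection{An approximate solution}

The construction will be used twice, with different scales. We call {\em gauge} a sequence of positive functions $\delta_k(t)$, on a half-line, such that
$$\delta_0=1,\qquad\delta_{k+1}\le C_k\delta_k,\qquad\delta_j\delta_k\le C_{j,k}\delta_{j+k}.$$
The {\em standard gauge} is $\delta_k=t^{-k/2}$, for $t\ge1$. We write $h(t,y)\in\cO_k$ and $v(t,y,\rho)\in\cE_k$ if, for all $j,\alpha,l$,
$$|\partial_t^j\partial_y^\alpha h|\le C_{j,\alpha}\,\delta_{k+2j+|\alpha|},\qquad|\partial_t^j\partial_y^\alpha\partial_\rho^lv|\le C_{j,\alpha,l}\,\delta_{k+2j+|\alpha|}\,e^{-2\mu|\rho|}.$$
The order $k$ is additive under products. It is raised by one under $\partial_y$ and by two under $\partial_t$. Smooth functions of elements of $\cO_0$ belong to $\cO_0$. In each statement below, the constants in the conclusion depend only on $G,B,P_1,\mu$ and on the constants in the hypotheses.

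Let $\chi(t,y)$ be smooth, with $p=\nabla\chi$ in $P_1$. We write $\nabla'=(0,\nabla_y)$. If $u=V(t,y,\rho)$ with $\rho=r-\chi(t,y)$, then $\partial_tu-\dv(B(u)\nabla u+G(u))$ equals
\begin{equation}\label{eq:N}
N[V]:=\partial_tV-\partial_t\chi\,\partial_\rho V-\partial_\rho(\xi_p\cdot J[V])-\dv_y[J[V]]_y,
\end{equation}
where
$$J[V]=B(V)(\xi_p\partial_\rho V+\nabla'V)+G(V).$$
The leading term will be $V_0=\Phi(\rho;\nabla\chi)$.

\begin{lemma}\label{l:inv}
On exponentially decaying functions of zero integral, $\cL_p$ has a right inverse $\cL_p^{-1}$ whose values have zero integral. If $p\in\cO_0$, $v\in\cE_k$ and $\int v\,d\rho\equiv0$, then $\cL_p^{-1}v\in\cE_k$.
\end{lemma}

\bepr
The primitive $\bar v=\int_{-\infty}^\rho v=-\int_\rho^{+\infty}v$ belongs to $\cE_k$. The equation $(b_p(\Phi)z)'+g_p'(\Phi)z=\bar v$ is solved by
$$z(\rho)=\frac1{b_p(\Phi(\rho))}\int_0^\rho\exp\left(-\int_{\rho'}^\rho\frac{g_p'(\Phi)}{b_p(\Phi)}\right)\bar v(\rho')\,d\rho'.$$
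For $\rho'$ between $0$ and $\rho$, the exponential is at most $Ce^{-4\mu|\rho-\rho'|}$. Its $p$-derivatives are at most $Ce^{-3\mu|\rho-\rho'|}$. This bounds $z$ and its $(t,y)$-derivatives as required, and the differential equation bounds the $\rho$-derivatives. We set $\cL_p^{-1}v=z+(\int z\,d\rho)\,\Phi'$, recalling that $\int\Phi'\,d\rho=-1$.
\enpr

Consider the expression
$$R_1=-\Phi'\dv Q(\nabla\chi)-\partial_\rho\big(\xi_p\cdot B(\Phi)\nabla'V_0\big)-\dv_y[J_0(\rho;\nabla\chi)]_y.$$
By the chain rule, it is linear in $\nabla^2\chi$, with coefficients that are fixed functions of $(\rho,p)$ and decay as in (\ref{eq:dec}). By (\ref{eq:J0}), $\int R_1\,d\rho=0$ whatever $\chi$ is. Hence $V_1:=\cL_p^{-1}R_1$ is linear in $\nabla^2\chi$ too, and the formula
$$Q_1(p)\nabla^2\chi:=\int_\R\big[B(\Phi)\nabla'V_0+G'(\Phi)V_1\big]_y\,d\rho$$
defines a linear map $Q_1(p)$ from symmetric matrices to $\R^n$. It is smooth in $p$ and does not depend on $\chi$. To a solution $\psi$ of (\ref{eq:flow}) we associate the linear equation
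\begin{equation}\label{eq:cor}
\partial_t\varphi=\dv\big(DQ(\nabla\psi)\nabla\varphi+Q_1(\nabla\psi)\nabla^2\psi\big).
\end{equation}

\begin{lemma}\label{l:app}
Let $\psi$ and $\varphi$ solve the equations (\ref{eq:flow}) and (\ref{eq:cor}), with $\nabla\psi\in\cO_0$ and $\varphi\in\cO_0$. Put $\chi=\psi+\varphi$, and suppose that $\nabla\psi$ and $\nabla\chi$ take values in $P_1$. Then there is a function $V\in V_0+\cE_1$ such that $N[V]\in\cE_3$.
\end{lemma}

\bepr
Since $\nabla\varphi\in\cO_1$, Taylor's formula gives
\begin{equation}\label{eq:chi}
\partial_t\chi-\dv\big(Q(\nabla\chi)+Q_1(\nabla\chi)\nabla^2\chi\big)\in\cO_3.
\end{equation}
In particular $\partial_t\chi\in\cO_1$ and $\partial_t\chi-\dv Q(\nabla\chi)\in\cO_2$. We have $J[V_0]=J_0+B(\Phi)\nabla'V_0$, where $J_0\in\cE_0$ and $\nabla'V_0\in\cE_1$. Moreover $\partial_tV_0\in\cE_2$. With $\xi_p\cdot J_0=0$, we obtain
$$N[V_0]-R_1\in\cE_2,\qquad R_1\in\cE_1,\qquad V_1\in\cE_1.$$
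If $W\in V_0+\cE_1$ and $v\in\cE_k$ with $k\ge1$, Taylor's formula again shows that, modulo $\cE_{k+1}$,
\begin{equation}\label{eq:linz}
\begin{array}{rcl}
J[W+v]-J[W]&\equiv&\partial_\rho(vB(\Phi))\,\xi_p+G'(\Phi)v,\\[2pt]
N[W+v]-N[W]&\equiv&-\cL_pv.
\end{array}
\end{equation}
Therefore $R_2:=N[V_0+V_1]$ belongs to $\cE_2$.

We now integrate (\ref{eq:N}) in $\rho$. The function $V_0+V_1-H$ has zero integral at every $(t,y)$, so the first term does not contribute, and
$$m:=\int_\R R_2\,d\rho=\partial_t\chi-\dv\int_\R[J[V_0+V_1]]_y\,d\rho.$$
By (\ref{eq:J0}) and (\ref{eq:linz}), the last integral equals $Q(\nabla\chi)+Q_1(\nabla\chi)\nabla^2\chi$ modulo $\cO_2$. Hence $m\in\cO_3$, by (\ref{eq:chi}). Let $V_2=\cL_p^{-1}(R_2+m\Phi')\in\cE_2$ and $V=V_0+V_1+V_2$. Then (\ref{eq:linz}) gives $N[V]\equiv-m\Phi'\equiv0$ modulo $\cE_3$.
\enpr

\subsection{Barriers}

\begin{lemma}\label{l:bar}
In the situation of Lemma \ref{l:app}, there are $\eta_0,C_1>0$ with the following property. Suppose that on some time interval, $\eta(t)$ and $\sigma(t)$ satisfy
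\begin{equation}\label{eq:eta}
C_1\delta_3\le\eta,\qquad\eta+\delta_1\le\eta_0,\qquad\eta'\ge-\frac{c_0}4\,\eta,\qquad\sigma'=C_0\eta.
\end{equation}
Then, on this interval,
$$\overline u=(V+\eta w)(t,y,r-\chi-\sigma),\qquad\underline u=(V-\eta w)(t,y,r-\chi+\sigma)$$
are respectively a supersolution and a subsolution of (\ref{eq:v}).
\end{lemma}

\bepr
The residual of $\overline u$ is $N[V+\eta w]-\sigma'\partial_\rho(V+\eta w)$. The derivatives of $w$ are $O(w)$, each $y$-derivative of $V$ or $p$ is $O(\delta_1)$, and $V-V_0\in\cE_1$. Expanding (\ref{eq:N}), we find
\begin{eqnarray*}
N[V+\eta w]&=&N[V]+\eta'w-\eta\cL_pw+O(\eta+\delta_1)\,\eta w,\\
-\partial_\rho(V+\eta w)&=&|\Phi'|+O(\eta+\delta_1)\,w.
\end{eqnarray*}
We insert (\ref{eq:Lw}). The terms in $|\Phi'|$ cancel because $\sigma'=C_0\eta$. The residual is thus at least
$$\big(c_0\eta+\eta'-C(\eta+\delta_1)\eta-C\delta_3\big)\,w,$$
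which is non-negative if $\eta_0$ is small and $C_1$ is large. The computation for $\underline u$ is the same, with opposite signs.
\enpr

\subsection{Conclusion}

We begin with a rough bound. Let $S(z)=2/(1+e^z)$. Then $\min(1,e^{-z})\le S\le2e^{-z}$, and $|S''|+S'^2\le C|S'|$. For a large constant $\Lambda$, the function $S(\mu(r-\psi(1,y)-R-\Lambda t))$ is therefore a supersolution. By (\ref{eq:data}), it dominates $a$ at $t=0$ if $R$ is large. Likewise, $1-S(-\mu(r-\psi(1,y)+R+\Lambda t))$ is a subsolution that starts below $a$. Since $0\le u\le1$, we obtain for every finite $T$
\begin{equation}\label{eq:rough}
|u(t)-U[\psi(t)]|\le C_T\,e^{-\mu|r-\psi(t,y)|},\qquad0<t\le T.
\end{equation}

We now use the standard gauge. By (\ref{eq:est}), $\nabla\psi\in\cO_0$ and $Q_1(\nabla\psi)\nabla^2\psi\in\cO_1$. Let $\varphi$ solve (\ref{eq:cor}) with $\varphi(1)=0$. Proposition \ref{p:cor} gives $\varphi\in\cO_0$ for $t\ge2$. Thus $\chi=\psi+\varphi$ has its gradient in $P_1$ for large $t$, and Lemma \ref{l:app} applies. Choose
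$$\eta(t)=\frac{\eta_0}2\left(\frac Tt\right)^{3/2},\qquad\sigma(t)=\sigma_0+C_0\int_T^t\eta\ \le\ \sigma_0+C_0\eta_0T.$$
We fix $T$ so large that (\ref{eq:eta}) holds for $t\ge T$, and that $|V-V_0|\le\eta_0w/4$ at $t=T$. Since $1-\Phi$ decays faster than $w$ at $-\infty$, there is a constant $R_1$ such that, at time $T$,
$$V+\eta w\ge\Phi+\frac{\eta_0}4\,w\ge\min\big(1,e^{-\mu(\rho+R_1)}\big).$$
On the other hand, (\ref{eq:rough}) gives $u(T)\le\min(1,Ce^{-\mu(r-\chi(T,y))})$. Hence $u(T)\le\overline u(T)$ if $\sigma_0$ is large enough. Symmetrically, $\underline u(T)\le u(T)$.

By comparison, $\underline u\le u\le\overline u$ for all $t\ge T$. Now $\sigma$ and $\varphi$ are bounded, while $\eta$ and $\nabla\varphi$ are $O(t^{-1/2})$. Writing $\rho=r-\psi(t,y)$, we conclude that for $t\ge T$,
\begin{equation}\label{eq:sand}
\Phi(\rho+C;\nabla\psi)-\frac C{\sqrt t}\,e^{-\mu|\rho|}\ \le\ u\ \le\ \Phi(\rho-C;\nabla\psi)+\frac C{\sqrt t}\,e^{-\mu|\rho|}.
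\end{equation}
No constant depends on $\psi_0$ or $a$, except through $P,M,\mu_0$. The estimates (\ref{eq:rough}) and (\ref{eq:sand}) prove Theorem \ref{th:law}.

\section{Rigidity: proof of Theorem \protect\ref{th:rig}}\label{s:rig}

The difference $h=v-u$ of two solutions satisfies
\begin{equation}\label{eq:lin}
\partial_th=\nabla^2:(\beta h)+\dv(\gamma h),
\end{equation}
where $\beta$ and $\gamma$ are the means of $B$ and $G'$ between $u$ and $v$. We need a maximum principle for this equation, away from a planar layer.

\begin{lemma}\label{l:tail}
There is $\delta>0$ with the following property. Let $p\in P_1$, $\rho=r-p\cdot y$ and $R>0$. Suppose that $\beta-B(u_\pm)$ and $\gamma-G'(u_\pm)$ have $C^2$-norms less than $\delta$ on $\{\pm\rho\ge R\}$. Let $h$ be an entire solution of (\ref{eq:lin}) with $|h|\le Ce^{-\mu|\rho|}$. If $h\le0$ for $|\rho|\le R$, then $h\le0$ everywhere.
\end{lemma}

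\bepr
On $\{\pm\rho\ge R\}$, the bounded function $z=e^{\mu|\rho|}h$ solves an equation
$$\partial_tz=\beta:\nabla^2z+\tilde\gamma\cdot\nabla z-\lambda z$$
with bounded coefficients. Here $\lambda=\mu|g_p'(u_\pm)|-\mu^2b_p(u_\pm)+O(\delta)$ exceeds some $\lambda_0>0$. The maximum principle gives $z(t)\le Ce^{-\lambda_0(t-t_0)}$ for $t\ge t_0$. We let $t_0\to-\infty$.
\enpr

Let $u$ be as in Theorem \ref{th:rig}.

\bigskip

{\em Step 1: the range.} Translate $u$ along a sequence on which it tends to $\sup u$. By the strong maximum principle, a subsequence converges to the constant $\sup u$. Every large ball contains points far from the front, where $u$ is close to $0$ or $1$. Hence $\sup u\le1$. Likewise $\inf u\ge0$.

\bigskip

{\em Step 2: the front is slow.} Let $\omega(R)$ be the supremum of $|u-U[\zeta_t]|$ over $|r-\zeta_t(y)|\ge R$. It tends to zero as $R\to+\infty$. The mean of $|G(u(t))|$ over a ball of radius $\ell\ge1$ is at most $C(\ell^{-1/2}+\omega(\sqrt\ell))$. Let $u_\ell$ be the convolution of $u$, in space, with a standard mollifier of radius $\ell$. Since $B(u)\nabla u$ is the divergence of a bounded matrix, the equation gives $\sup|\partial_tu_\ell|=o(1/\ell)$.

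Given $\delta>0$, we fix $\ell\ge1$ such that $|\partial_tu_\ell|\le\delta/(2\ell)$ and $\omega(\ell)<1/4$. Put $L=\ell/\delta$. If $|t-t'|\le L$, then $|u_\ell(t)-u_\ell(t')|\le1/2$. Consequently, no ball of radius $\ell$ fits between the graphs of $\zeta_t$ and $\zeta_{t'}$, at a vertical distance at least $\ell$ from both. The graphs being Lipschitz, this forces $\|\zeta_t-\zeta_{t'}\|_\infty\le C\ell$, with $C=C(P)$.

We interpolate the fronts $(\zeta_{kL})_{k\in{\mathbb Z}}$ linearly in time, and mollify in $(t,y)$ at scale $L$. This gives a smooth function $\chi$ such that
$$\nabla\chi\in P,\qquad|\partial_t\chi|+|\nabla^2\chi|\le C(P)\delta,\qquad\sup_t\|\chi(t)-\zeta_t\|_\infty<\infty.$$

\bigskip

{\em Step 3: the tails are exponential.} Let $\rho=r-\chi$. As $\rho\to+\infty$, $u$ tends uniformly to zero, and so does $\nabla u$ by interpolation. The operator
$${\cal M}=\partial_t-B(u):\nabla^2-(G'(u)+B'(u)\nabla u)\cdot\nabla$$
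annihilates $u$ and the constants. For $E=e^{-\mu(\rho-R)}$ and $p=\nabla\chi$, we compute
$${\cal M}E=\mu E\,\big(g_p'(0)-\mu b_p(0)+O(\delta+u+|\nabla u|)\big).$$
We choose $\delta$ small, then $R$ large, so that ${\cal M}E\ge\lambda_0E$ on $\{\rho\ge R\}$, with $\lambda_0>0$.

Given $\theta>0$, take $R'>R$ such that $u\le\theta$ for $\rho\ge R'$. The maximum principle in the slab $\{R\le\rho\le R',\ t\ge t_0\}$ gives
$$u\le\theta+\big(1+e^{\mu(R'-R)-\lambda_0(t-t_0)}\big)E.$$
Letting $t_0\to-\infty$, then $\theta\to0$, we find $u\le E$ for $\rho\ge R$. The same argument applies to $1-u$ on the other side. Thus there is a constant $M$ such that
\begin{equation}\label{eq:tails}
|u(t)-U[\zeta_t]|\le Me^{-\mu|r-\zeta_t(y)|},\qquad\forall\,t\in\R.
\end{equation}

\bigskip

{\em Step 4: the front is flat.} By (\ref{eq:tails}), Section \ref{s:law} applies from the initial time $-k$, with constants independent of $k$. Let $\psi^k$ be the solution of the flow such that $\psi^k(-k)=\zeta_{-k}$. Comparing (\ref{eq:main}) with (\ref{eq:tails}) at $t=0$, we see that $\psi^k(0,0)$ is bounded. By (\ref{eq:est}), $\partial_t\psi^k$ and $\nabla^2\psi^k$ tend to zero locally uniformly. A subsequence therefore converges in $C^1_{\rm loc}$ to a steady affine function, of slope $p\in P$. We pass to the limit in (\ref{eq:sand}). With $\rho=r-p\cdot y$ from now on, there is a constant $C_2$ such that
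\begin{equation}\label{eq:trap}
\Phi(\rho+C_2;p)\le u\le\Phi(\rho-C_2;p)\qquad\hbox{in }\R\times\R^d.
\end{equation}

\bigskip

{\em Step 5: sliding.} Let ${\cal T}$ be a translation of $\R\times\R^d$ that preserves $\rho$, and let $u^\sigma(t,r,y)=(u\circ{\cal T})(t,r+\sigma,y)$. By (\ref{eq:trap}), $u^\sigma\le u$ for $\sigma\ge2C_2$. Let $\sigma_*\ge0$ be the least number such that $u^\sigma\le u$ for all $\sigma\ge\sigma_*$. By (\ref{eq:trap}) and interpolation, there is an $R$ such that Lemma \ref{l:tail} applies to $u^\sigma-u$ for all $\sigma\in[0,2C_2]$.

Suppose that $\sigma_*>0$. If $u-u^{\sigma_*}$ had a positive infimum over $\{|\rho|\le R\}$, then $u^\sigma\le u$ would hold in this slab for all $\sigma$ close to $\sigma_*$. By Lemma \ref{l:tail} it would hold everywhere, against the minimality of $\sigma_*$. So the infimum is zero. We translate $u$ along a minimizing sequence, keeping $\rho$ unchanged. In the limit, we obtain an entire solution $u_\infty$ that satisfies (\ref{eq:trap}) and $u_\infty^{\sigma_*}\le u_\infty$, with equality at some point. Hence $u_\infty^{\sigma_*}\equiv u_\infty$. But (\ref{eq:trap}) forbids invariance under a translation that changes $\rho$.

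Thus $\sigma_*=0$, and $u\circ{\cal T}\le u$. This holds for every ${\cal T}$ and for its inverse, so that $u$ depends on $\rho$ only. Integrating the equation once, we find $b_p(u)u'+g_p(u)=0$. Therefore $u$ is a translate of $\Phi(\cdot;p)$, which proves Theorem \ref{th:rig}.

\section{Relaxation of the layer: proof of Theorem \protect\ref{th:stab}}\label{s:stab}

\subsection{Convergence}

Theorem \ref{th:law} shows that $\zeta-\psi$ is bounded. Interior estimates for (\ref{eq:lin}), applied to $u-u_\pm$, give $|\nabla u|\le Ce^{-\mu|r-\psi|}$ for $t\ge1$. In particular $\nabla\zeta=\int\nabla_yu\,dr$. Let us define
$$\kappa(t,y)=|\nabla\zeta-\nabla\psi|+\sup_r\,e^{\mu|r-\zeta|}\,|u-\Phi(r-\zeta;\nabla\psi)|,\qquad\kappa(t)=\sup_y\kappa(t,y).$$
This quantity is bounded for $t\ge1$. We claim that
\begin{equation}\label{eq:k0}
\lim_{t\to+\infty}\kappa(t)=0.
\end{equation}

Take $t_k\to+\infty$ and $y_k\in\R^n$, and move the origin to $(t_k,\zeta(t_k,y_k),y_k)$. Along a subsequence, the translates of $\psi$ converge to a steady affine function of slope $p$, and those of $u$ to an entire solution. By (\ref{eq:main}) and Theorem \ref{th:rig}, the latter is a planar wave of slope $p$. Dominated convergence in the definition of $\zeta$ identifies it as $\Phi(r-p\cdot y;p)$. Dominated convergence also gives $\nabla\zeta(t_k,y_k)\to p$. Finally, (\ref{eq:sand}) implies
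$$e^{\mu|r-\zeta|}\,|u-\Phi(r-\zeta;\nabla\psi)|\le Ce^{-\mu|r-\zeta|}+Ct^{-1/2},$$
which takes care of large $|r-\zeta|$. Thus $\kappa(t_k,y_k)\to0$, and (\ref{eq:k0}) follows.

\bigskip

We turn to the second part of the theorem. Translate both $u$ and $v$ along any sequence $(t_k,x_k)$ with $t_k\to+\infty$, and extract limits $u_\infty$ and $v_\infty$. We must show that they coincide. From what precedes, $u_\infty$ is either one of the constants $u_\pm$, or a planar wave with slope in $P$. The contraction property and Fatou's lemma give
$$\sup_t\|v_\infty(t)-u_\infty\|_1\le\|\phi\|_1.$$

If $u_\infty$ is constant, this forces $v_\infty=u_\infty$. Otherwise, translating $v_\infty$ towards its supremum or its infimum, we would find a different constant at a finite $L^1$-distance from $u_\infty$.

If $u_\infty$ is a planar wave, we apply this remark to the limits of $v_\infty$ along sequences that go far from the front. We find that $v_\infty\to u_\pm$ uniformly away from a fixed hyperplane. By Theorem \ref{th:rig}, $v_\infty$ is a translate of $u_\infty$. Since $d\ge2$, two distinct translates are at an infinite $L^1$-distance. Hence $v_\infty=u_\infty$.

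\subsection{The rate}

We restart the construction of Section \ref{s:law} at a large time, from the actual position of the layer.

\begin{lemma}\label{l:rest}
For every large $t_0$, there is a smooth function $\tilde\chi$ such that, for $t\ge3t_0/2$ and with $\rho=r-\tilde\chi$,
\begin{eqnarray*}
|\partial_t\tilde\chi|+|\nabla^2\tilde\chi|+|\nabla\tilde\chi-\nabla\psi|&\le&Ct_0^{-1/2},\\
|u-\Phi(\rho;\nabla\tilde\chi)|&\le&C\kappa(t_0)\,e^{-2\mu|\rho|}+Ct_0^{-1/2}e^{-\mu|\rho|}.
\end{eqnarray*}
The constant $C$ does not depend on $t_0$.
\end{lemma}

\bepr
The number $\kappa_0=\kappa(t_0)+t_0^{-1/2}$ is small, by (\ref{eq:k0}). Let $\varphi$ be the corrector used in Section \ref{s:law}. With a new time variable $\tau$, put $\psi^0(\tau)=\psi(t_0+\tau)$ and $\varphi^0(\tau)=\varphi(t_0+\tau)$. Let $\tilde\psi(\tau)$ be the flow issued from the $P_1$-front $\zeta(t_0)-\varphi(t_0)$.

The difference $\theta=\tilde\psi-\psi^0$ solves an equation of the form (\ref{eq:theta}). Its datum is bounded by $C$ and is $C\kappa_0$-Lipschitz. The Gaussian bound gives $|\theta(\tau)-\theta(0)|\le C\kappa_0\sqrt\tau$. Thus the oscillation of $\theta$ on $[\tau/2,\tau]\times\{|y'-y|\le\sqrt\tau\}$ is at most $C\min(1,\kappa_0\sqrt\tau)$. The coefficients are smooth at this scale, by (\ref{eq:est}). Schauder's estimates yield, in the standard gauge,
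$$\nabla\theta\in\kappa_0\,\cO_0,\qquad|\nabla\theta|\le C\tau^{-1/2}.$$

Let $\tilde\varphi$ solve the equation (\ref{eq:cor}) associated with $\tilde\psi$, with $\tilde\varphi(1)=\varphi^0(1)$. Then $\theta_1=\tilde\varphi-\varphi^0$ satisfies $\partial_\tau\theta_1=\dv(DQ(\nabla\tilde\psi)\nabla\theta_1+F)$, where
$$F=\big(DQ(\nabla\tilde\psi)-DQ(\nabla\psi^0)\big)\nabla\varphi^0+Q_1(\nabla\tilde\psi)\nabla^2\tilde\psi-Q_1(\nabla\psi^0)\nabla^2\psi^0$$
belongs to $\kappa_0\,\cO_1$. Proposition \ref{p:cor} gives $\theta_1\in\kappa_0\,\cO_0$ for $\tau\ge2$.

It follows that $\nabla\tilde\psi$ and $\tilde\varphi$ belong to $\cO_0$, uniformly in $t_0$, for the gauge
$$\delta_k(\tau)=\kappa_0\tau^{-k/2}+(t_0+\tau)^{-k/2},\qquad k\ge1,\ \tau\ge2.$$
The gradient of $\chi^*=\tilde\psi+\tilde\varphi$ is within $C\kappa_0$ of $\nabla\psi^0$, hence lies in $P_1$. Let $V$ be the approximate solution that Lemma \ref{l:app} attaches to $\chi^*$.

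We compare $V$ with $u(t_0+\tau-2)$. At $\tau=2$, both $\chi^*-\zeta(t_0)$ and $\nabla\chi^*-\nabla\psi(t_0)$ are $O(\kappa_0)$. By the definition of $\kappa$, we thus have $|u(t_0)-V|\le C\kappa_0w$ at that time. Take
$$\eta(\tau)=\Lambda\,\delta_3(\tau+6/c_0),\qquad\sigma(\tau)=C_0\int_2^\tau\eta.$$
If $\Lambda$ is a large constant, and then $t_0$ is large, the conditions (\ref{eq:eta}) hold and the barriers enclose $u$ at $\tau=2$. So they do at all later times. Moreover $\sigma\le C\kappa_0$, while $\delta_1+\eta+|\nabla\theta|\le Ct_0^{-1/2}$ for $\tau\ge t_0/2$. The lemma follows, with $\tilde\chi(t)=\chi^*(t-t_0+2)$.
\enpr

We also need a linear version of Theorem \ref{th:rig}.

\begin{lemma}\label{l:liou}
Let $p\in P_1$, $\rho=r-p\cdot y$ and $\Phi=\Phi(\rho;p)$. Let $h$ be an entire solution of (\ref{eq:lin}) with $\beta=B(\Phi)$ and $\gamma=G'(\Phi)$. If $|h|\le Cw(\rho)$, then $h$ is a constant multiple of $\Phi'$.
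\end{lemma}

\bepr
The function $|\Phi'|$ is a positive solution. By (\ref{eq:Lw}), $\eta w+\sigma|\Phi'|$ is a supersolution when $\eta=Ce^{-c_0(t-t_0)}$ and $\sigma=C_0\int_{t_0}^t\eta$. Comparing it with $\pm h$ and letting $t_0\to-\infty$, we obtain $|h|\le C'|\Phi'|$.

Let ${\cal T}$ be a translation that preserves $\rho$, and choose $R$ so that Lemma \ref{l:tail} applies. Let $m$ be the supremum of $(h\circ{\cal T}-h)/|\Phi'|$ over $\{|\rho|\le R\}$. That lemma gives $h\circ{\cal T}-h\le m|\Phi'|$ everywhere. We translate along a maximizing sequence and apply the strong maximum principle. This produces a solution $h_\infty$ such that $|h_\infty|\le C'|\Phi'|$ and $h_\infty\circ{\cal T}-h_\infty=m|\Phi'|$. Iterating ${\cal T}$, we see that $m=0$.

Since ${\cal T}$ is arbitrary, $h$ depends on $\rho$ only. It is a decaying solution of $\cL_ph=0$, hence a multiple of $\Phi'$.
\enpr

We claim that for some constant $C$ and all large $t$,
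\begin{equation}\label{eq:it}
\kappa(2t)\le\frac12\,\kappa(t)+Ct^{-1/2}.
\end{equation}
If not, there are $t_k\to+\infty$ such that $\kappa_k:=\kappa(2t_k)>\frac12\kappa(t_k)+k\,t_k^{-1/2}$. Choose $y_k$ with $\kappa(2t_k,y_k)\ge\kappa_k/2$, and let $\chi_k$ be given by Lemma \ref{l:rest} for $t_0=t_k$. We move the origin to $(2t_k,\chi_k(2t_k,y_k),y_k)$, and call $p_k$ the gradient of $\chi_k$ there. We may assume that $p_k\to p$.

For bounded $(t,y)$, both $\chi_k-p_k\cdot y$ and $\nabla\chi_k-p_k$ are $O(t_k^{-1/2})=o(\kappa_k)$. By Lemma \ref{l:rest}, the functions
$$h_k=\frac1{\kappa_k}\,\big(u-\Phi(r-p_k\cdot y;p_k)\big)$$
satisfy
\begin{equation}\label{eq:hk}
|h_k|\le Ce^{-2\mu|r-p_k\cdot y|}+o(1)\,e^{-\mu|r|},
\end{equation}
where $o(1)$ is uniform in $r$ and locally uniform in $(t,y)$. They solve (\ref{eq:lin}), with coefficients whose derivatives are uniformly bounded. Since $\kappa_k\to0$, a subsequence converges in $C^\infty_{\rm loc}$ to a function as in Lemma \ref{l:liou}, that is to $c\,\Phi'(r-p\cdot y;p)$ for some $c\in\R$.

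Let us look at the line $t=0$, $y=0$. There, (\ref{eq:hk}) upgrades the convergence to $\sup_re^{\mu|r|}|h_k-c\,\Phi'|\to0$, and interior estimates give $|\nabla h_k|\le Ce^{-\mu|r|}$. By dominated convergence,
$$\zeta=\kappa_k\int_\R h_k\,dr=-c\kappa_k+o(\kappa_k),\qquad\nabla\zeta-p_k=\kappa_k\int_\R\nabla_yh_k\,dr=o(\kappa_k).$$
We also have $\nabla\psi-p_k=o(\kappa_k)$. Hence both $u$ and $\Phi(r-\zeta;\nabla\psi)$ are equal, on this line, to
$$\Phi(r;p_k)+c\kappa_k\Phi'(r;p)+o(\kappa_k)\,e^{-\mu|r|}.$$
Thus $\kappa(2t_k,y_k)=o(\kappa_k)$, which contradicts the choice of $y_k$. This proves (\ref{eq:it}).

The function $X(t)=\sqrt t\,\kappa(t)$ is locally bounded on $[1,+\infty)$, and satisfies $X(2t)\le2^{-1/2}X(t)+C$ for large $t$. It is therefore bounded. Theorem \ref{th:stab} is proved.

\section{The two time scales: proof of Theorem \protect\ref{th:two}}\label{s:two}

The $L^1$-contraction of entropy solutions \cite{Kr} gives $\|U[\hat\psi_0]-U[\psi_0]\|_1\le\|\phi\|_1$. Thus $\hat\psi_0-\psi_0$ is integrable and Lipschitz, hence bounded. The gradient of $\hat\psi_0$ lies in a compact convex set $\hat P$ of slopes for which $g_p\ge0$ on $[0,1]$. For $0<\theta\le1$, the set $(1-\theta)\hat P+\theta P$ is a compact convex subset of $\cP$. So $\psi_0^\theta=(1-\theta)\hat\psi_0+\theta\psi_0$ generates a flow $\psi^\theta$. By the contraction in Proposition \ref{p:flow}, the $\psi^\theta$ have a uniform limit $\hat\psi$, and $|\psi^\theta-\hat\psi|\le C\theta$.

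Fix $T>0$. On $[0,T]$, the norm in the statement tends uniformly to zero, because $u^\epsilon\to u^0$ in $C([0,T];L^1_{\rm loc})$ and $\hat\psi$ is continuous.

Let $e(t)=\|u^0(t)-U[\hat\psi_0]\|_1$, a non-increasing function. Let $v^\epsilon$ solve (\ref{eq:v}) with datum $U[\psi_0^\theta]$. Testing (\ref{eq:Kato}) against a cut-off function, we find for $\epsilon\le1\le R$
$$\int_{|x|>2R}|u^\epsilon-v^\epsilon|(T)\,dx\le\int_{|x|>R}|u^\epsilon-v^\epsilon|(0)\,dx+\frac{CT}R\,.$$
The right-hand side does not depend on $\epsilon$, and tends to zero as $R\to+\infty$. Together with the local convergence of $u^\epsilon$ and $v^\epsilon$, this gives
$$\lim_{\epsilon\to0}\|u^\epsilon(T)-v^\epsilon(T)\|_1=\|u^0(T)-U[\psi_0^\theta]\|_1\le e(T)+C\theta.$$
The distance $\|u^\epsilon(t)-v^\epsilon(t)\|_1$ does not increase afterwards. Besides, Theorem \ref{th:law} gives, at all times,
$$\|v^\epsilon(t)-U[\hat\psi(\epsilon t)]\|_{L^1(K)}\le C_\theta\,\epsilon+C\theta.$$
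The upper limit, as $\epsilon\to0$, of the supremum over $t\ge T$ is thus at most $2e(T)+C\theta$. We let $\theta\to0$ and $T\to+\infty$.

\appendix

\section{Auxiliary statements}\label{ap}

The following facts about (\ref{eq:v}) are classical, see \cite{LSU,VH,Kr}.
\begin{description}
\item[Regularity.] A bounded datum generates a unique bounded solution, smooth for $t>0$. For $\epsilon=1$, each derivative is bounded on $\{t\ge1\}$ in terms of $\|a\|_\infty$. Hence the translates of a bounded entire solution, or those of a solution along times $t_k\to+\infty$, have a subsequence that converges in $C^\infty_{\rm loc}$ to an entire solution.
\item[Comparison.] If $u$ is a bounded subsolution and $v$ a bounded supersolution, then $h=(u-v)^+$ satisfies Kato's inequality
\begin{equation}\label{eq:Kato}
\partial_th\le\epsilon\nabla^2:(\beta h)+\dv(\gamma h),
\end{equation}
with $\beta,\gamma$ as in (\ref{eq:lin}). This implies the comparison principle and the $L^1$-contraction. Two ordered bounded entire solutions that touch at one point coincide.
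\item[Inviscid limit.] For a fixed bounded datum, the solutions converge as $\epsilon\to0$ to the entropy solution, in $C([0,T];L^1_{\rm loc})$.
\end{description}

We also use three properties of the equation $\partial_th=\dv(A\nabla h)$ in $\R^n$. The matrix $A(t,y)$ is bounded and uniformly positive, not necessarily symmetric. The cylinder of radius $\ell$ and vertex $(t,y)$ is $[t-\ell^2,t]\times\{|y'-y|\le\ell\}$. See \cite{Ar,LSU}.
\begin{description}
\item[Nash.] There is $\alpha_0>0$ such that the oscillation of a solution on a cylinder of radius $\ell$ is at most $C(\ell/L)^{\alpha_0}$ times the supremum of $|h|$ on the cylinder of radius $L\ge\ell$ with the same vertex.
\item[Gaussian bound.] The fundamental solution $\cK(t,y;s,y')$ is non-negative, has unit integral in $y'$, and is at most $C(t-s)^{-n/2}e^{-c|y-y'|^2/(t-s)}$. As a function of $(s,y')$, it solves $-\partial_s\cK=\dv(A^T\nabla\cK)$.
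\item[Schauder.] Suppose that $|\partial_t^j\partial_y^\alpha A|\le C_{j,\alpha}\ell^{-2j-|\alpha|}$ on a cylinder of radius $\ell$. Then the derivatives of positive order of a solution satisfy $|\partial_t^j\partial_y^\alpha h|\le C\ell^{-2j-|\alpha|}\,{\rm osc}\,h$ at the vertex. If the equation has a source whose derivatives are $O(\ell^{-2-2j-|\alpha|})$, the same holds with $1+{\rm osc}\,h$.
\end{description}

In the next statement, the maximum principle alone would give only $\varphi=O(\log t)$.

\begin{prop}\label{p:cor}
In the standard gauge, let $A\in\cO_0$ be uniformly positive and let $F\in\cO_1$. Then the solution of
$$\partial_t\varphi=\dv(A\nabla\varphi+F),\qquad\varphi(1)=0,$$
is bounded for $t\ge1$, and belongs to $\cO_0$ for $t\ge2$.
\end{prop}

\bepr
We start from Duhamel's formula
$$\varphi(t,y)=\int_1^t\int_{\R^n}\cK(t,y;s,y')\dv F(s,y')\,dy'\,ds.$$
Since $|\dv F|\le C/s$, the times $s\ge t/4$ contribute a bounded amount.

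Let $1\le s\le t/4$. We view $\cK$ as a solution of the adjoint equation, whose cylinders extend forward in time. On the cylinder of radius $\sqrt{t/2}$ and vertex $(s,y')$, the Gaussian bound gives $\cK\le Ct^{-n/2}e^{-c|y-y'|^2/t}$. By Nash's estimate, the oscillation of $\cK$ on the cylinder of radius $\sqrt s$ is smaller by a factor $C(s/t)^{\alpha_0/2}$. Schauder's estimate applies on this smaller cylinder, because $A\in\cO_0$. Therefore
$$|\nabla_{y'}\cK(t,y;s,y')|\le Cs^{-1/2}\left(\frac st\right)^{\alpha_0/2}t^{-n/2}e^{-c|y-y'|^2/t}.$$
We integrate by parts in $y'$ and use $|F|\le Cs^{-1/2}$. The times $s\le t/4$ contribute at most
$$C\int_0^t\left(\frac st\right)^{\alpha_0/2}\frac{ds}s=\frac{2C}{\alpha_0}\,.$$
Thus $\varphi$ is bounded. For $t\ge2$, its derivatives are estimated by Schauder's inequality on cylinders of radius $\sqrt{t/2}$.
\enpr

\begin{thebibliography}{99}

\bibitem{Ar} D. G. Aronson. Non-negative solutions of linear parabolic equations. {\em Ann. Scuola Norm. Sup. Pisa} {\bf 22} (1968).

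\bibitem{AL} M. Avellaneda, F.-H. Lin. Compactness methods in the theory of homogenization. {\em Comm. Pure Appl. Math.} {\bf 40} (1987).

\bibitem{BH} H. Berestycki, F. Hamel. Generalized travelling waves for reaction-diffusion equations. {\em Contemp. Math.} {\bf 446} (2007).

\bibitem{dMS} P. de Mottoni, M. Schatzman. Geometrical evolution of developed interfaces. {\em Trans. Amer. Math. Soc.} {\bf 347} (1995).

\bibitem{ESS} L. C. Evans, H. M. Soner, P. E. Souganidis. Phase transitions and generalized motion by mean curvature. {\em Comm. Pure Appl. Math.} {\bf 45} (1992).

\bibitem{FM} P. C. Fife, J. B. McLeod. The approach of solutions of nonlinear diffusion equations to travelling front solutions. {\em Arch. Rational Mech. Anal.} {\bf 65} (1977).

\bibitem{FS} H. Freist\"uhler, D. Serre. $L^1$ stability of shock waves in scalar viscous conservation laws. {\em Comm. Pure Appl. Math.} {\bf 51} (1998).

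\bibitem{Go} J. Goodman. Stability of viscous scalar shock fronts in several dimensions. {\em Trans. Amer. Math. Soc.} {\bf 311} (1989).

\bibitem{GM} J. Goodman, J. R. Miller. Long-time behavior of scalar viscous shock fronts in two dimensions. {\em J. Dynam. Differential Equations} {\bf 11} (1999).

\bibitem{GMWZ} O. Gu\`es, G. M\'etivier, M. Williams, K. Zumbrun. Nonclassical multidimensional viscous and inviscid shocks. arXiv:math/0607066.

\bibitem{HZ} D. Hoff, K. Zumbrun. Asymptotic behavior of multidimensional scalar viscous shock fronts. {\em Indiana Univ. Math. J.} {\bf 49} (2000).

\bibitem{KO} M.-J. Kang, H. Oh. Decay of large solutions around shocks to multi-D viscous conservation law with strictly convex flux. arXiv:2501.04311.

\bibitem{KVW} M.-J. Kang, A. Vasseur, Y. Wang. $L^2$-contraction of large planar shock waves for multi-dimensional scalar viscous conservation laws. arXiv:1609.01825.

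\bibitem{KM} C. E. Kenig, F. Merle. Asymptotic stability and Liouville theorem for scalar viscous conservation laws in cylinders. {\em Comm. Pure Appl. Math.} {\bf 59} (2006).

\bibitem{Kr} S. N. Kru\v{z}kov. First order quasilinear equations with several independent variables. {\em Mat. Sb.} {\bf 81} (1970).

\bibitem{LSU} O. A. Lady\v{z}enskaja, V. A. Solonnikov, N. N. Ural'ceva. {\em Linear and quasilinear equations of parabolic type.} Amer. Math. Soc. (1968).

\bibitem{MN} H. Matano, M. Nara. Large time behavior of disturbed planar fronts in the Allen--Cahn equation. {\em J. Differential Equations} {\bf 251} (2011).

\bibitem{Se} D. Serre. Asymptotic stability of scalar multi-D inviscid shock waves. arXiv:2103.09615.

\bibitem{VH} A. I. Vol'pert, S. I. Hudjaev. Cauchy's problem for degenerate second order quasilinear parabolic equations. {\em Mat. Sb.} {\bf 78} (1969).

\end{thebibliography}

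\end{document}
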